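\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{theoi}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Os}{\hat{\mathcal O}_{\sigma}}
\newcommand{\Ot}{\hat{\mathcal O}_{T}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\newcommand{\gu}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\eu}{\mathfrak e}
\newcommand{\fu}{\mathfrak f}
\newcommand{\Xb}{{\bar X}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\ad}{\operatorname{ad}}
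\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}

\newenvironment{prf}{Proof:}{$\Box$\medskip}

\begin{document}

\title[VMHS and deformations with fixed monodromy at infinity]{Variations of Mixed Hodge Structure attached to deformations with fixed monodromy at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $X$ be a connected normal complex space with fundamental group $\Gamma=\pi_1(X,x)$. We suppose given a proper modification $\tilde X\to X$ with $\tilde X=\Xb\setminus D$, where $\Xb$ is a compact K\"ahler manifold and $D$ is a simple normal crossing divisor. Normal algebraic varieties are of this kind, and so are normal Zariski open subsets of compact K\"ahler spaces. A \emph{loop at infinity} is an element of $\Gamma$ freely homotopic to the image of a small circle under a holomorphic map $f$ from the disc to $\Xb$ with $f^{-1}(D)=\{0\}$. It is a \emph{meridian} of $\Xb$ if $f$ is transverse to $D$ at a smooth point.

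Let $G$ be a complex reductive group and $\sigma:\Gamma\to G(\C)$ a semisimple representation. For an Artin local $\C$-algebra $A$, let $\Def^\infty(A)$ be the set of liftings $\tau:\Gamma\to G(A)$ of $\sigma$ such that
$$\tau(\gamma)\ \text{is conjugate to}\ \sigma(\gamma)\ \text{under}\ \ker(G(A)\to G(\C)) \leqno{(*)}$$
for every loop at infinity $\gamma$. This functor is prorepresented by a quotient $\Os$ of the complete local ring of the representation scheme at $\sigma$. Denote by $\hat\Omega_\sigma$ the formal germ of the orbit of $\sigma$, and by $H^1_{par}(X,\ad_\sigma)$ the space of classes in $H^1(X,\ad_\sigma)$ which vanish on every loop at infinity.

If $X$ is a compact K\"ahler manifold, condition $(*)$ is empty. Then $Spf(\Os)\simeq\hat\Omega_\sigma\times T$ with $T$ a quadratic cone, by Goldman-Millson \cite{GM} and Simpson \cite{Si1}. When $\sigma$ comes from a $\C$-VHS, Eyssidieux and Simpson \cite{ES} proved that the tautological local system over $T$ is a $\C$-VMHS whose weight filtration is given by the powers of the maximal ideal.

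Part of this has been extended to the whole representation scheme of a non compact $X$. Lef\`evre \cite{Le} constructs a MHS on the local ring when $X$ is smooth and the monodromy at infinity is unipotent. Bakker, Brunebarbe and Tsimerman \cite{BBT} construct both the MHS and the VMHS, and their twistor analogues, for all algebraic $X$ and $G=GL_N$. The two precise conclusions above are lost in this generality. The germ is weighted homogeneous \cite{KM,Le} but need not be quadratic, as the Heisenberg group shows \cite[\S 9]{GM}. The weight filtration differs from the adic one already for $X=\C^*$.

Our main result is that condition $(*)$ restores both conclusions.

\begin{theoi}\label{main}
Assume that, in some faithful representation of $G$, $\sigma$ is the monodromy of a polarizable $\C$-VHS\footnote{If $X$ is singular, a variation on $X$ means a local system on $X$ together with such a structure on its pull-back to $\tilde X$.} which is quasi-unipotent at infinity.
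\begin{enumerate}
\item There is an isomorphism $Spf(\Os)\simeq\hat\Omega_\sigma\times T$, where $T=Spf(\Ot)$ is the formal germ at the origin of a cone in $H^1_{par}(X,\ad_\sigma)$ defined by homogeneous quadratic equations.
\item Let $\m$ be the maximal ideal of $\Ot$, let $\sigma_n:\Gamma\to G(\Ot/\m^n)$ be the tautological representation, and let $\alpha$ be a rational representation of $G$. The local system $\V_n$ attached to $\alpha\circ\sigma_n$ underlies an admissible graded polarizable $\C$-VMHS with
$$W_{-k}\V_n=\m^k\,\V_n,\qquad k=0,\dots,n.$$
\end{enumerate}
\end{theoi}

The proof is completed in section 3. For a compact manifold we recover the theorem of \cite{ES}, since a slice and its tautological local system are unique up to isomorphism. Normality cannot be dropped, because every finitely presented group is the fundamental group of an irreducible projective variety \cite{Si3}. The closest antecedents of (1) known to us are the theorem of Foth \cite{Fo} on unitary representations, and that of Arapura, Dimca and Hain \cite{ADH}, which covers the trivial representation of a normal projective variety.

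When $X=\Xb\setminus D$ is smooth, it is customary to impose $(*)$ only on the meridians of $\Xb$, see for instance \cite{EG}. Call $\Def^{\Xb}$ the resulting functor. One would expect it to be quadratic as well. This is false, although it becomes true after blowing up. Put $X^\circ=\Xb\setminus\mathrm{Sing}(D)$ and let $j:X\to X^\circ$ be the inclusion.

\begin{theoi}\label{one}
Let $X=\Xb\setminus D$ and let $\sigma$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $\Def^{\Xb}\simeq\hat\Omega_\sigma\times T_{\Xb}$, where $T_{\Xb}$ is the germ of a homogeneous cone in $H^1_{par}(X,\ad_\sigma)$ for which Theorem \ref{main} (2) holds. Its equations of degree two are $[\eta,\eta]=0$ in $H^2(X^\circ,j_*\ad_\sigma)$.
\item After blowing up finitely many points at infinity one has $\Def^{\Xb}=\Def^\infty$, and this persists on every further blow-up at infinity. Then $T=T_{\Xb}$ is the cone $[\eta,\eta]=0$.
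\item There is an example, with $\Xb$ a projective surface and $G=GL_3$, in which $\Def^{\Xb}$ is not isomorphic to the germ of any quadratic cone.
\end{enumerate}
\end{theoi}

This is proved in section 4. In section 5 we replace Hodge structures by twistor structures, which removes all hypotheses on the semisimple representation $\sigma$ from the quadraticity statement.

\begin{theoi}\label{ss}
Assume that $X$ is a normal algebraic variety, with $\tilde X\to X$ algebraic and $\Xb$ projective. Then Theorem \ref{main} (1) holds for every semisimple $\sigma$, whatever its monodromy at infinity.
\end{theoi}

We work with a proalgebraic completion of $\Gamma$ rather than with a dgla. The idea of reading its presentation from the weights of $H^1$ and $H^2$ is due to Hain \cite{Ha1,Ha2}. The new difficulty is that the obstruction space $H^2(X^\circ,j_*\ad_\sigma)$ is not pure: the crossings of $D$ contribute weights $\geq 3$. These produce the example in Theorem \ref{one}. The main point of the paper is Proposition \ref{lift}, which shows that they obstruct nothing once all loops at infinity are controlled.

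\section{Basic facts in Mixed Hodge Theory}

Until subsection \ref{normal}, $X=\Xb\setminus D$ is smooth. The material of this section is essentially known.

\subsection{Admissible $\C$-VMHS}

Let $\cV(X)$ be the category of $\C$-VMHS $E$ on $X$ such that the real variation $E\oplus\bar E$ is graded polarizable, quasi-unipotent at infinity and admissible \cite{Ka}. It does not change when $\Xb$ is blown up at infinity. For a local system $L$ we put
$$\HH^i(L)=H^i(X^\circ,j_*L),$$
where $j_*$ is not derived. By the Leray spectral sequence, $\HH^1(L)$ is the space of classes in $H^1(X,L)$ which vanish on all meridians. We quote the following results.

\begin{prop}\label{facts}
\begin{enumerate}[(a)]
\item $\cV(X)$ is a neutral tannakian category, stable under pull-back, and its morphisms are strict for $W$. The local system of a pure object is semisimple, and each of its irreducible constituents underlies a pure object of weight zero. For every $E$, the space $H^0(X,E)$ is a constant subobject of $E$.
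\item $H^1(X,E)$ carries a functorial MHS, compatibly with tensoring by constant objects. Every morphism $\C(0)\to H^1(X,E)$ is the class of an extension of $\C(0)$ by $E$ in $\cV(X)$.
\item The $\HH^i(E)$ carry functorial MHS, that of (a) for $i=0$. If a short exact sequence in $\cV(X)$ remains exact under $j_*$, its connecting maps are morphisms of MHS. If $E$ is pure of weight zero, then $IH^i(\Xb,E)$ is pure of weight $i$ and $IH^i(\Xb,E)\to\HH^i(E)$ is a morphism of MHS.
\item Let $y\in D$, and write the local meridians at $y$ in Jordan form $\gamma_i=\gamma_{i,s}\exp N_i$, $1\le i\le r$. The space $\psi(E)$ of multivalued flat sections near $y$ carries a limit MHS. This is an exact tensor functor, equal to the identity on constant objects. The $\gamma_{i,s}$ are automorphisms of $\psi(E)$, and the $N_i$ are morphisms $\psi(E)\to\psi(E)(-1)$.

If $E$ is pure of weight zero, the weight filtration of $\psi(E)$ is the monodromy filtration $W(\sum a_iN_i)$ for all real $a_i>0$. For $r=2$ it is also the monodromy filtration of $N_2$ relative to $W(N_1)$, and of $N_1$ relative to $W(N_2)$.
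\end{enumerate}
\end{prop}

For (a), see \cite{Ka,SZ,De1}. Statement (b) is due to Saito \cite{Sa3}; for algebraic $X$ it is a consequence of adjunction in \cite{Sa1}. In (c), $j_*E$ is up to a shift the intermediate extension of $E$ to $X^\circ$, hence a mixed Hodge module. The MHS comes from \cite{Sa1,Sa2} and purity from \cite{CKS,KK}; see also \cite{Mo3} for the K\"ahler case. For (d), see \cite{Sc,CK} in the pure case and \cite{Ka} in general.

A \emph{crossing} will be a point lying on exactly two components of $D$.

\begin{lem}\label{pure}
Let $Z$ be pure of weight zero. Then $\HH^1(Z)$ is pure of weight $1$. The classes in $\HH^2(Z)$ which vanish on $B\cap X^\circ$, for a small polydisc $B$ around each crossing, form a pure substructure of weight $2$.
\end{lem}
\begin{prf}
Let $X'$ be the union of $X^\circ$ and the crossings, and $i:X^\circ\to X'$ the inclusion. In Deligne's construction, the intersection complex (starting in degree $0$) restricts to $\tau_{\le1}Ri_*j_*Z$ on $X'$, and the later truncations are $\tau_{\le c}$ with $c\ge2$. Hence $IH^1(\Xb,Z)=\HH^1(Z)$, and
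$$IH^2(\Xb,Z)\to\HH^2(Z)\to H^0(X',R^2i_*j_*Z)$$
is exact. Now apply Proposition \ref{facts} (c).
\end{prf}

\subsection{Tannaka groups}

Our groups are proalgebraic over $\C$. Subgroups and ideals are closed, and linear maps between Lie algebras are continuous. We use freely Mostow's theorem: a reductive subgroup of an algebraic group $H$ can be conjugated into any given Levi subgroup by the unipotent radical $R_u(H)$.

Let $\cP$ be the Tannaka group of $\cV(X)$ at $x$, and $\cM$ that of $\C$-MHS. Constant objects give a surjection $\cP\to\cM$, whose kernel we call $\cK$. The fibre at $x$ gives a section $s_x$, so $\cP=\cK\rtimes\cM$. Monodromy gives a homomorphism $\Gamma\to\cK(\C)$. For algebraic $X$, the next lemma is due to D'Addezio-Esnault \cite{DE} and Jacobsen \cite{Ja}.

\begin{lem}\label{dense}
$\Gamma$ is Zariski dense in $\cK$. A local system whose irreducible constituents underlie pure objects comes from a representation of $\cK$.
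\end{lem}
\begin{prf}
By Chevalley's theorem, density follows if $\cK$ stabilizes every rank one local subsystem $L$ of an object $E$. By (a), $L$ underlies an object $L'$. The line $L\otimes L'^*$ lies in the constant subobject $H^0(X,E\otimes L'^*)$, so $\cK$ fixes it. Hence $\cK$ stabilizes $L$.

Representations of $\cK$ therefore form a full subcategory of local systems, stable under subquotients and tensor operations. To see that it is stable under extensions, it suffices to treat extensions of $\C$ by a representation $L$. As $\cP=\cK\rtimes\cM$, $L$ embeds in an object $E$, and we may assume $L=E$. Apply (b) to the identity class in $H^1(X,E\otimes H^1(X,E)^*)$. Every extension of $\C$ by the local system $E$ is a push-out of the resulting one.
\end{prf}

Let $w:\Gm\to\cM$ be the cocharacter given by Deligne's splitting of the weight filtration. We also write $w$ for $s_x\circ w$. Since $\cK$ preserves $W$ and is normalized by $w$, we have
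$$\cK=S\ltimes\cU,\qquad \uu=\Lie\cU=\prod_{d\ge1}\uu_d.$$
Here $S$ is the centralizer of $w$ in $\cK$, and $w$ has weight $-d$ on $\uu_d$. We call $d$ the \emph{degree}. The group $S$ is reductive, because the $Gr^WE$ are semisimple local systems. Each representation of $S$ underlies a pure object of weight zero.

A \emph{graded quotient} is an algebraic quotient $S'\ltimes U'$ of $\cK$ by a subgroup normalized by $w$. We write $N^d$ for the degree $d$ component of an element $N$ of its Lie algebra.

\begin{lem}\label{nf}
Let $S'\ltimes U'$ be a graded quotient and $y\in D$. After conjugating the local meridians at $y$ by a common element of $U'$, the $\gamma_{i,s}$ lie in $S'$, and there is a cocharacter $h$ of $S'$, commuting with them, for which $N_i^d$ has weight $d-2$. Moreover, let $Z=\bigoplus Z(l)$ be any representation of $S'$, graded by $h$. Then:
\begin{itemize}
\item[(L1)] $(\sum a_iN_i^0)^l:Z(l)\to Z(-l)$ is bijective for all $l\ge0$ and all real $a_i>0$;
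\item[(L2)] if $r=2$, then $(N_2^0)^l$ is a bijection from the part of weight $m+l$ of $Gr_m^{W(N_1^0)}Z$ to its part of weight $m-l$, and likewise with the indices exchanged.
\end{itemize}
\end{lem}
\begin{prf}
The functor $\psi$ gives another section $s_\psi$ of $\cP\to\cM$. The cocharacter $s_\psi\circ w$ of $\cK\rtimes w(\Gm)$ commutes with the $\gamma_{i,s}$ and has weight $-2$ on the $N_i$. Together with the $\gamma_{i,s}$, it generates a diagonalizable subgroup of $(S'\ltimes U')\rtimes\Gm$. Conjugate this subgroup into $S'\times\Gm$. Then $s_\psi\circ w=h\cdot w$ for a cocharacter $h$ of $S'$, which gives the weights of the $N_i^d$. On a pure object of weight zero $w$ acts trivially, so $h$ splits the limit weight filtration. Thus (L1) and (L2) restate Proposition \ref{facts} (d).
\end{prf}

\section{Goldman-Millson theory with fixed monodromy at infinity}

\subsection{Split elements}

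We first translate $(*)$ into the vanishing of a normal subgroup of $\cK$.

\begin{lem}\label{lead}
Let $\mathfrak n$ be a nilpotent Lie algebra with a central filtration $(\mathfrak n^d)$. Let $y$ be an automorphism (resp. a derivation) of $\mathfrak n$, such that the filtration has a $y$-stable linear splitting. Let $n\in\mathfrak n^d$. If $\exp(n)y$ (resp. $y+n$) is conjugate to $y$ under $\exp\mathfrak n$, then $n$ lies in $(y-1)\mathfrak n^d+\mathfrak n^{d+1}$ (resp. in $y\mathfrak n^d+\mathfrak n^{d+1}$).
\end{lem}
\begin{prf}
The conjugating element $\exp v$ commutes with $y$ modulo $\mathfrak n^d$. By the splitting, it is congruent modulo $\mathfrak n^d$ to an element which commutes with $y$. Dividing by the latter, we may assume $v\in\mathfrak n^d$. Then $n\equiv v-yv$ (resp. $n\equiv-yv$) modulo $\mathfrak n^{d+1}$.
\end{prf}

\begin{lem}\label{split}
Let $\gamma\in\cK(\C)$ and let $\gamma_0$ be its projection to $S$. There is a normal subgroup $\cN_\gamma\subset\cU$ of $\cK$ with the following property. For every homomorphism $\phi$ from $\cK$ to an algebraic group $H$ with $\phi(\cU)\subset R_u(H)$, these conditions are equivalent:
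\begin{enumerate}[(i)]
\item $\phi(\cN_\gamma)=1$;
\item $\phi(\gamma)$ is conjugate to $\phi(\gamma_0)$ under $R_u(H)$;
\item $\phi(\gamma)$ lies in a reductive subgroup of $H$.
\end{enumerate}
We then say that $\gamma$ is \emph{split} in $H$.
\end{lem}
\begin{prf}
For each irreducible $S$-module $Z$, choose a complement $C(Z)$ to $(\gamma_0-1)Z$. By isotypic decomposition, $C$ extends to an exact functor on $S$-modules and their projective limits. Conjugating successively by elements of $\exp\uu_d$, $d=1,2,\dots$, we bring $\gamma$ to the form $\exp(n)\gamma_0$ with $n\in C(\uu)$. Let $\cN_\gamma$ be the normal subgroup generated by $\exp n$.

Clearly (i) implies (ii), and (ii) is equivalent to (iii) by Mostow's theorem. Assume (ii), and filter $\Lie R_u(H)$ by its lower central series. If $\phi(n)\neq0$, its leading term in some $Gr^d$ lies in $C(Gr^d)$. By Lemma \ref{lead} it also lies in $(\gamma_0-1)Gr^d$, which is absurd.
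\end{prf}

\begin{lem}\label{deg2}
If $\gamma$ is a loop at infinity, then $\cN_\gamma$ is normal in $\cP$ and its Lie algebra is concentrated in degrees $\ge2$.
\end{lem}
\begin{prf}
Write $\gamma=\prod\gamma_i^{a_i}=\gamma_s\exp N$ at a point of $D$, with all $a_i>0$. By (iii), $\cN_\gamma$ depends only on the Zariski closure of $\gamma^\Z$. This closure is normalized by $s_\psi(\cM)$, which fixes $\gamma_s$ and stabilizes $\C N$. Since $\cP=\cK\cdot s_\psi(\cM)$, the first assertion follows.

For the second, we must show that $\gamma$ is split in each graded quotient $S'\ltimes Z$ with $Z$ of degree one. In the normal form of Lemma \ref{nf}, $N=N^0+N^1$ with $N^1\in Z(-1)$. By (L1), $N^1=[v,N^0]$ for a unique $v\in Z(1)$. By uniqueness $\gamma_s$ fixes $v$, so $\gamma=\exp(v)\gamma_0\exp(-v)$.
\end{prf}

\begin{defi}
$K^{\Xb}$ (resp. $K^\infty$) is the quotient of $\cK$ by the subgroup generated by the $\cN_\gamma$, where $\gamma$ runs over the meridians of $\Xb$ (resp. over all loops at infinity).
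\end{defi}

By Lemma \ref{deg2}, $\cM$ acts on these groups. Their unipotent radicals have graded Lie algebras $\uu^{\Xb}$ and $\uu^\infty$, both with degree one part $\uu_1$.

By embedded resolution of curve germs, each loop at infinity becomes a power of a meridian after finitely many blow-ups of points at infinity. A power of a split element is split. Hence the kernel of $\cK\to K^\infty$ is generated by the kernels of the maps $\cK\to K^{\Xb'}$, where $\Xb'$ runs over these blow-ups.

\subsection{Cohomology}

Put $K=K^{\Xb}$. A short exact sequence of representations of $K$ splits over each meridian, so it remains exact under $j_*$. Thus $\HH^\bullet$ is a $\delta$-functor on representations of $K$, which we extend to infinite dimensional ones by direct limits. By universality of group cohomology, there is a morphism of $\delta$-functors
$$c^i:H^i(K,L)\to\HH^i(L)$$
which is the identity for $i=0$.

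\begin{prop}\label{coh}
The map $c^1$ is bijective and $c^2$ is injective. Both are $\cM$-equivariant if $L$ is a representation of $K\rtimes\cM$.
\end{prop}
\begin{prf}
The map $c^1$ is injective because $\Gamma$ is dense. Let $K_L$ be the image of $K$ in $GL(L)$. By Lemma \ref{dense}, a class in $\HH^1(L)$ is given by a homomorphism $\cK\to L\rtimes K_L$. The image of a meridian is conjugate under $L$ to its image in $K_L$, so it lies in a reductive subgroup. By Lemma \ref{split}, the homomorphism factors through $K$. So $c^1$ is surjective.

Embed $L$ in an injective $K$-module $I$. Then $H^2(K,L)=H^1(K,I/L)=\HH^1(I/L)$. This injects in $\HH^2(L)$, since $\HH^1(I)=H^1(K,I)=0$.

If $K\rtimes\cM$ acts on $L$, take $I=L\otimes\mathcal O(K\rtimes\cM)$. The connecting maps $H^{i-1}(K,I/L)\to H^i(K,L)$ are surjective and equivariant, and those of $\HH^\bullet$ are equivariant by Proposition \ref{facts} (c). The equivariance of $c^i$ follows by induction on $i$.
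\end{prf}

\begin{coro}\label{gen}
The Lie algebras $\uu^{\Xb}$ and $\uu^\infty$ are generated by $\uu_1$.
\end{coro}
\begin{prf}
For each representation $Z$ of $S$, viewed as a pure object of weight zero,
$$\Hom_S(\uu^{\Xb}/[\uu^{\Xb},\uu^{\Xb}],Z)=H^1(K,Z)=\HH^1(Z).$$
By Lemma \ref{pure}, $w$ acts on this space with weight $1$ only.
\end{prf}

\subsection{Goldman-Millson isomorphisms}

Let $\sigma$ be as in Theorem \ref{main}. It extends to a homomorphism $\cK\to S\to G$. We regard $G(A)$ as an algebraic group over $\C$, with unipotent radical $\exp(\gu\otimes\m_A)$. By Lemma \ref{dense}, every lifting $\tau:\Gamma\to G(A)$ of $\sigma$ extends uniquely to $\cK$. Condition $(*)$ says that $\gamma$ is split in $G(A)$.

For a quotient $Q$ of $\cK$ through which $\sigma$ factors, let $\Def_Q(A)$ be the set of liftings which factor through $Q$. Lemma \ref{split} gives
$$\Def^{\Xb}=\Def_{K^{\Xb}},\qquad \Def^\infty=\Def_{K^\infty}.$$

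\begin{prop}\label{prod}
Assume that the kernel of $\cK\to Q$ is normalized by $w$, and that the Lie algebra $\mathfrak q$ of the unipotent radical of $Q$ is generated by $\mathfrak q_1$. Then $\Def_Q\simeq\hat\Omega_\sigma\times T_Q$, where
$$T_Q(A)=\{\tau\in\Def_Q(A)\ |\ \tau|_S=\sigma|_S\}$$
is the germ of a homogeneous cone in $\Hom_S(\mathfrak q_1,\gu)=H^1(Q,\gu)$. If the relations of $\mathfrak q$ are generated in degree $2$, this cone is quadratic.
\end{prop}
\begin{prf}
A point of $T_Q(A)$ is an $S$-equivariant Lie algebra map $\mathfrak q\to\gu\otimes\m_A$. It is thus an element of $\Hom_S(\mathfrak q_1,\gu)\otimes\m_A$ which annihilates a generating set of relations. A relation of degree $d$ gives homogeneous equations of degree $d$.

Choose a complement $\mathfrak t$ to $\gu^S$ in $\gu$. As $S$ is reductive, the restriction to $S$ of any $\tau\in\Def_Q(A)$ is conjugate to $\sigma|_S$ by an element of $\exp(\gu\otimes\m_A)$. This element is unique modulo $\exp(\gu^S\otimes\m_A)$, so it can be chosen uniquely in $\exp(\mathfrak t\otimes\m_A)\simeq\hat\Omega_\sigma(A)$.
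\end{prf}

\section{Mixed Hodge theoretical aspects}

\subsection{Lifting at a crossing}

Given a pair of vectors $a_1,a_2$, we write $a(t)=(1-t)a_1+ta_2$.\footnote{The splittings used in this subsection are Deligne's splittings of a relative monodromy filtration. Their behaviour on a cone of nilpotent operators is closely related to the height jumps studied in \cite{BP}.}

\begin{lem}\label{reg}
Let $A_1,A_2$ be commuting operators of degree $-2$ on a finite dimensional graded space $Z=\bigoplus Z(l)$, satisfying (L1) and (L2). Let $b_i\in A_iZ(1)$ satisfy $A_1b_2=A_2b_1$. For $0<t<1$, let $u(t)\in Z(1)$ be the solution of $A(t)u(t)=b(t)$. Then the rational function $u$ has no pole on $[0,1]$.
\end{lem}
\begin{prf}
By (L1) and symmetry, it suffices to treat $t=0$. Subtracting a constant from $u$, we may assume $b_1=0$, so that $A_1b_2=0$. With $s=t/(1-t)$ the equation reads $(A_1+sA_2)u=sb_2$.

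Suppose $u=\sum_{i\ge0}u_is^{i-e}$ with $e\ge1$ and $u_0\neq0$. Then $A_1u_0=0$. For $i\ge 1$, the sum $A_1u_i+A_2u_{i-1}$ is $b_2$ if $i=e+1$, and is zero otherwise. As $e\ge1$, it is killed by $A_1^{i-1}$ in all cases. By induction,
$$A_1^iu_i=(-A_2)^iu_0\qquad\text{for all } i.$$
Write $W=W(A_1)$. Since $\ker A_1\subset W_0$, the vector $u_0$ has a nonzero class in some $Gr^W_{-m}$ with $m\ge0$. This class has weight $1=-m+(m+1)$, so by (L2) it is not killed by $A_2^{m+1}$. But
$$A_2^{m+1}u_0\in\ker A_1\cap\mathrm{im}\,A_1^{m+1}\subset W_{-m-1},$$
a contradiction.
\end{prf}

Let $\eu=\bigoplus_{d=0}^k\eu_d$ be a finite dimensional graded Lie algebra, with a second compatible grading $\eu_d=\bigoplus_l\eu_d(l)$. Put $\eu_+=\bigoplus_{d\ge1}\eu_d$.

\begin{prop}\label{lift}
Assume $k\ge3$. Let $N_1,N_2$ be commuting elements of $\eu/\eu_k$ with $N_i^d\in\eu_d(d-2)$, such that the $\ad N_i^0$ satisfy (L1) and (L2) on each $\eu_d$. Assume that $N(t)$ is conjugate to $N^0(t)$ under $\exp(\eu_+/\eu_k)$ for every rational $t\in[0,1]$.

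Then $N_1,N_2$ lift to commuting elements $\tilde N_1,\tilde N_2$ of $\eu$, with $\tilde N_i$ conjugate to $N_i^0$ under $\exp\eu_+$.
\end{prop}
\begin{prf}
By (L1), for $0<t<1$ the operator $\ad N^0(t)$ is injective on $\eu_d(d)$ if $d\ge1$, and its square is injective there if $d\ge2$.

We first construct a smooth path $g:(0,1)\to\exp\bigl(\bigoplus_{0<d<k}\eu_d(d)\bigr)$ with
$$N(t)=\Ad g(t)\,N^0(t)\qquad\text{in }\eu/\eu_k.$$
Suppose $g$ achieves this in degrees $<d$. Let $c(t)\in\eu_d(d-2)$ be the degree $d$ part of $\Ad g(t)^{-1}N(t)$. By Lemma \ref{lead}, $c(t)\in[N^0(t),\eu_d(d)]$ for rational $t$. These subspaces form a smooth subbundle over $(0,1)$, by injectivity. Hence $c(t)=[v(t),N^0(t)]$ for all $t$, with $v$ smooth and valued in $\eu_d(d)$. We replace $g$ by $g\exp v$ and continue.

Put $\xi=g^{-1}g'$, so that $N'=\Ad g\,((N^0)'+[\xi,N^0])$. Since $[N,N']=0$ and $[N^0,(N^0)']=0$, we get $(\ad N^0)^2\xi=0$. So \emph{$\xi$ has no component of degree $\ge2$}. That is, $\xi=u'$, where $u$ is the degree one part of $\log g$.

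Now $u$ solves $[u,N^0(t)]=N^1(t)$. The hypothesis at $t=0,1$ gives $N_i^1\in[N_i^0,\eu_1(1)]$, and commutation gives $[N_1^0,N_2^1]=[N_2^0,N_1^1]$. By Lemma \ref{reg}, $u$ is smooth on the closed interval $[0,1]$.

We can therefore solve $\tilde g^{-1}\tilde g'=u'$ on $[0,1]$ in the larger group $\exp\eu_+$, with $\tilde g(\frac12)$ lifting $g(\frac12)$. Then $\tilde g$ lifts $g$, and $\tilde N(t)=\Ad\tilde g(t)\,N^0(t)$ lifts $N(t)$ on $[0,1]$. With $\nabla=\frac{d}{dt}+\ad u'$ we have
$$\tilde N''=\Ad\tilde g\,(\nabla^2N^0),\qquad[\tilde N,\tilde N']=\Ad\tilde g\,[N^0,\nabla N^0].$$
Both $\nabla^2N^0$ and $[N^0,\nabla N^0]$ are concentrated in degrees $\le2$. They vanish modulo $\eu_k$, because $N''=0$ and $[N,N']=0$. As $k\ge3$, they vanish. So $\tilde N$ is an affine function of $t$ with commuting values, and we take $\tilde N_1=\tilde N(0)$ and $\tilde N_2=\tilde N(1)$.
\end{prf}

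\subsection{The quadratic presentation}

Let $\fu$ be the free pronilpotent Lie algebra on the $S$-module $\uu_1$. By Corollary \ref{gen}, $\uu^{\Xb}=\fu/J^{\Xb}$ and $\uu^\infty=\fu/J^\infty$, for graded $S$-stable ideals concentrated in degrees $\ge2$.

\begin{theo}\label{quad}
The ideal $J^\infty$ is generated in degree $2$.
\end{theo}
\begin{prf}
Let $J$ be the ideal generated by $J^\infty_2$. Let $k\ge3$, and assume that $J_d=J^\infty_d$ for $d<k$. The ideal $J^\infty$ is generated by the $J^{\Xb}$ as $\Xb$ is blown up. So it suffices to prove $J^{\Xb}_k\subset J$ for an arbitrary $\Xb$.

Let $\uu'$ be a finite dimensional graded $S$-equivariant quotient of $\fu/J$ which vanishes in degrees $>k$. We must show that $J^{\Xb}$ maps to zero in $\uu'$. Let $S'$ be an algebraic quotient of $S$ through which $S$ acts on $\uu'$, and put
$$K'=S'\ltimes\exp\uu',\qquad Z=\uu'_k,\qquad K''=K'/Z.$$
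By the induction hypothesis, $K''$ is a graded quotient of $K^\infty$, hence of $K=K^{\Xb}$. Let $o\in H^2(K,Z)$ be the pull-back of the class of the extension $K'\to K''$. This extension is $w$-equivariant, with $Z$ of weight $-k$. If we view $Z$ instead as a pure object of weight zero, then $w$ has weight $k$ on $o$.

\emph{Step 1: local liftings.} Let $\gamma_1,\gamma_2$ be the meridians at a crossing. We claim that $\Z^2\to K''$ lifts to a homomorphism $\lambda:\Z^2\to K'$ such that each $\lambda(\gamma_i)$ lies in a reductive subgroup.

We may assume the normal form of Lemma \ref{nf} in $K''$. Let $\mu\subset S'$ be the diagonalizable group generated by the $\gamma_{i,s}$, and let $\eu=(\Lie K')^\mu$, graded by degree and by $h$. It is a direct summand of $\Lie K'$ stable under $h$ and the $N_i^0$, so (L1) and (L2) hold on each $\eu_d$.

For integers $a,b\ge0$, not both zero, $\gamma_1^a\gamma_2^b$ is a loop at infinity, so it is split in $K''$. Thus $aN_1+bN_2$ is conjugate to $aN_1^0+bN_2^0$ under $R_u(K'')$. The conjugating elements form a $\mu$-equivariant torsor under a unipotent group, so one of them is fixed by $\mu$. Hence Proposition \ref{lift} applies, and $\lambda(\gamma_i)=\gamma_{i,s}\exp\tilde N_i$ proves the claim.

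\emph{Step 2: $c^2(o)$ vanishes near each crossing.} Embed $Z$ in a finite dimensional representation $I$ of $K''$ in which the extension class dies. Then the inclusion $Z\to I$ extends to an algebraic cocycle $z:K'\to I$. It induces a class $\bar z\in H^1(K,I/Z)$ with coboundary $\pm o$. So $\pm c^2(o)$ is the coboundary of $c^1(\bar z)$.

Let $B$ be a small polydisc around a crossing. For any local system $L$, the space $H^1(B\cap X^\circ,j_*L)$ consists of the classes in $H^1(\Z^2,L)$ which vanish on $\gamma_1$ and on $\gamma_2$. The cocycle $z\circ\lambda$ has this property, since $z$ is a coboundary on every reductive subgroup. So the restriction of $c^1(\bar z)$ lifts to $H^1(B\cap X^\circ,j_*I)$, and $c^2(o)$ vanishes on $B\cap X^\circ$.

\emph{Step 3: conclusion.} By Lemma \ref{pure}, $w$ has weight $2$ on $c^2(o)$. By Proposition \ref{coh}, it also has weight $k\ge3$. Hence $c^2(o)=0$, and $o=0$ since $c^2$ is injective.

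So $K\to K''$ lifts to $K'$. The induced map $\fu\to\uu^{\Xb}\to\uu'$ agrees with the natural projection $\fu\to\uu'$ modulo $Z$. As $Z$ is central in $\uu'$, the two maps agree on $[\fu,\fu]$, which contains $J^{\Xb}$. Therefore the natural projection kills $J^{\Xb}$.
\end{prf}

\subsection{Normal spaces}\label{normal}

We return to a general $X$, and apply the preceding constructions to $\tilde X$. The fibres of $\tilde X\to X$ are compact and connected, and $\Gamma$ is a quotient of $\pi_1(\tilde X)$. By proper base change, a local system on $\tilde X$ descends to $X$ if and only if it is trivial on every fibre.

\begin{prop}\label{Q}
There is a quotient $Q$ of $K^\infty$, whose kernel in $\cK$ is normal in $\cP$, such that $\Def_Q$ is the functor $\Def^\infty$ of $X$. The Lie algebra of its unipotent radical has generators of degree $1$ and relations of degree $2$.
\end{prop}
\begin{prf}
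Consider all holomorphic maps from a compact connected K\"ahler manifold $Y$ to a fibre. After a choice of path, each gives a homomorphism $\cP(Y)\to\cP$ over $\cM$. Let $Q$ be the quotient of $K^\infty$ by the normal subgroup generated by $\ker(\sigma|_S)$ and by the images of the groups $\cK(Y)$.

The normal closure of $\ker(\sigma|_S)$ in $\cK$ is the smallest normal subgroup modulo which $\ker\sigma$ is unipotent. It is normal in $\cP$, because $\ker\sigma$ is. The image of $\cK(Y)$ is normalized by the image of $\cP(Y)$, which surjects onto $\cM$. So the kernel of $\cK\to Q$ is normal in $\cP$.

The weight cocharacters of $Y$ and of $\tilde X$ have the same image in $\cM$ and split the same filtration, so they are conjugate under $\cU$. After conjugation, $S(Y)$ maps to $S$ and $\uu(Y)_1$ maps to $\uu_1$. These generate $\cK(Y)$, by Corollary \ref{gen} with $D$ empty. Thus $Q$ is obtained from $K^\infty$ by killing a normal subgroup $S_0$ of $S$ and a submodule of $\uu_1$. Killing $S_0$ divides $\uu^\infty$ by the ideal generated by the $(s-1)\uu_1$, $s\in S_0$. So we have only added relations of degree one, and the assertion on the presentation follows from Theorem \ref{quad}.

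A deformation $\tau$ on $X$ satisfying $(*)$ factors through $K^\infty$. It kills each $\cK(Y)$, by density of $\pi_1(Y)$, and $\tau(\ker\sigma)$ is unipotent. So it factors through $Q$.

Conversely, we must show that representations of $Q$ descend to $X$. It suffices to treat an object $E$ of $\cV(\tilde X)$ on which $\cK$ acts through $Q$. Its pull-back to each $Y$ is a constant object, by Proposition \ref{facts} (a). A loop in a fibre is homotopic to a concatenation of paths coming from resolutions $Y$ of the components of that fibre. Its monodromy is therefore an automorphism of the MHS of $E$ at the base point. It is the identity on $Gr^WE$, whose monodromy factors through $\sigma$. By strictness, it is the identity.
\end{prf}

From the definition of $\Def^\infty$ we get $H^1(Q,\gu)=H^1_{par}(X,\ad_\sigma)$. Propositions \ref{prod} and \ref{Q} now give Theorem \ref{main} (1), with $T=T_Q$.

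\subsection{The $\C$-VMHS over $T$}\label{vmhs}

Let $Q$ be the group of Proposition \ref{Q}, or $K^{\Xb}$ if $X=\tilde X$. Let $P=Q\rtimes\cM$ be the corresponding quotient of $\cP$, and put $T=T_Q$. We keep the letter $S$ for the image of $S$ in $Q$.

By \cite{De2}, $\cM=\TT\ltimes\cM_u$, where $\TT=\Gm^2$ contains $w(\Gm)$ as its diagonal. The Lie algebra of $\cM_u$ is free pronilpotent on generators $\delta_{p,q}$ of bidegree $(-p,-q)$, $p,q\ge1$. The group $s_x(\cM)$ need not normalize $S$, so it need not act on $T$, and we first change the section.

\begin{lem}
There is a section $s$ of $P\to\cM$, equal to $s_x$ on $\TT$, such that $s(\TT)$ normalizes $S$ and $s(\cM_u)$ centralizes $S$.
\end{lem}
\begin{prf}
The torus $s_x(\TT)$ commutes with $w$, so it normalizes $S$. Hence it commutes with the projection of $\Lie P$ onto its $S$-invariants. Define $s(\delta_{p,q})$ to be the projection of $s_x(\delta_{p,q})$. It has bidegree $(-p,-q)$, and it lifts $\delta_{p,q}$ because $S$ acts trivially on $\Lie\cM$. By freeness, this defines $s$.
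\end{prf}

\begin{lem}
There are an isogeny $\TT'\to\TT/w(\Gm)$ and a cocharacter $\chi:\TT'\to G$ such that the action of $\TT'$ on $\sigma(S)$, induced by $s$, is conjugation by $\chi$.
\end{lem}
\begin{prf}
The torus $\TT/w(\Gm)$ acts on $\sigma(S)$, since $\ker\sigma$ is normal in $P$. In the Lie algebra of $\sigma(S)\rtimes(\TT/w(\Gm))$, that of $\sigma(S)$ has a $\sigma(S)$-stable complement, on which $\sigma(S)$ acts trivially. So the centralizer of $\sigma(S)$ contains a one dimensional torus $\TT'$ mapping onto $\TT/w(\Gm)$. Write its elements as $\chi(t)^{-1}\bar t$, where $\bar t$ is the image of $t$ and $\chi(t)\in\sigma(S)$.
\end{prf}

Let $\cM'$ be the fibre product of $\cM$ and $\TT'$ over $\TT/w(\Gm)$. It acts on $T$ by
$$(a\cdot\tau)(q)=\chi(a)\,\tau\bigl(s(a)^{-1}q\,s(a)\bigr)\,\chi(a)^{-1},\qquad a\in\cM',\ q\in Q.$$
Indeed, by the two lemmas this formula fixes $\sigma$ and preserves the condition $\tau|_S=\sigma|_S$. It makes sense for points $a$ with values in any $\C$-algebra, so the action on $\Ot/\m^n$ is algebraic. The cocharacter $(w,1)$ acts by homotheties on the cone $T$, hence with weight $-k$ on functions of degree $k$.

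Let $V$ be the space of $\alpha$. Let $Q$ act on $V\otimes\Ot/\m^n$ through $\alpha\circ\sigma_n$, and let $\cM'$ act diagonally, through $\alpha\circ\chi$ on $V$. The formula above says that these actions combine into a representation of $Q\rtimes_s\cM'$.

The kernel of $\cM'\to\cM$ is a finite subgroup of $\TT'$, central in $Q\rtimes_s\cM'$. Decompose the representation under this subgroup, and twist each summand by a character of $\TT'$ so that the subgroup acts trivially. This changes neither the action of $Q$ nor that of $(w,1)$. We obtain a representation of $Q\rtimes_s\cM=P$, that is, an object of $\cV(\tilde X)$ with monodromy $\alpha\circ\sigma_n$. Its weight filtration is split by $w$, so $W_{-k}=\m^k\V_n$.

Theorem \ref{main} is now proved.

\subsection{The $\C$-MHS on $\Os$}

The same formalism shows that the MHS on the local ring depends on $x$ in the way anticipated at the end of \cite{ES}. Suppose given an extension of $\sigma$ to a homomorphism $P\to G$ which is trivial on $w$. For $G=GL_N$, this is a choice of $\C$-VHS of weight zero with monodromy $\sigma$. Let $\m_\sigma$ be the maximal ideal of $\Os$, and $\mathfrak j$ the ideal of $\hat\Omega_\sigma$.

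\begin{prop}
The algebra $\Os/\m_\sigma^n$ carries a canonical $\C$-MHS, in which $W_{-k}$ is the image of $\mathfrak j^k$. As $x$ varies, these MHS form an admissible $\C$-VMHS.
\end{prop}
\begin{prf}
The group $P$ acts on $\Def_Q$, fixing $\sigma$, by $(a\cdot\tau)(q)=\sigma(a)\tau(a^{-1}qa)\sigma(a)^{-1}$. So $\Os/\m_\sigma^n$ is an algebra in $\cV(\tilde X)$. We define the MHS at $x$ by restricting along $s_x$. The fibre at another point $x'$ is the restriction along $s_{x'}$, which is the same construction made at $x'$. Finally, $w$ acts on $\hat\Omega_\sigma\times T$ trivially on the first factor and by homotheties on the second.
\end{prf}

\section{Proof of Theorem \ref{one}}

\subsection{The cone $T_{\Xb}$}

The product decomposition and the VMHS are given by Corollary \ref{gen}, Proposition \ref{prod} and subsection \ref{vmhs}. The ambient space $\Hom_S(\uu_1,\gu)$ is the same as for $T$.

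Up to conjugation, deformations of $\sigma$ over $A$ are torsors on $X$ under the sheaf of groups $\exp(\ad_\sigma\otimes\m_A)$. Those in $\Def^{\Xb}(A)$ are the torsors which are trivial near each smooth point of $D$. Equivalently, they are the torsors on $X^\circ$ under $\exp(j_*\ad_\sigma\otimes\m_A)$. By the Campbell-Hausdorff formula, the second order obstruction for such torsors is $\frac12[\eta,\eta]\in H^2(X^\circ,j_*\ad_\sigma)$. This proves (1).

The complete local ring of the representation scheme is noetherian, so finitely many loops at infinity suffice to define $\Def^\infty$. After finitely many blow-ups of points, each of them is a power of a meridian, and it remains so on further blow-ups. This proves (2).

\subsection{A cubic obstruction}

The example uses a normal function which is singular in the sense of \cite{BFNP}.

Blow up seven general points $p_1,\dots,p_7$ of the plane, and let $\Lambda\simeq\mathbb P^2$ be the anticanonical system of the resulting del Pezzo surface. Its members $C$ are the double covers of the lines of a plane, branched along a general quartic. The discriminant $\Delta\subset\Lambda$ is the dual curve of this quartic, whose singularities are $24$ ordinary cusps and $28$ nodes. For each pair $i\neq i'$, one of the nodes corresponds to the union of the line $p_ip_{i'}$ and the conic through the other five points.

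Let $\Lambda^\circ$ be the complement of the nodes, and $j:\Lambda\setminus\Delta\to\Lambda^\circ$ the inclusion. Let $L$ be the rank two local system $H_1(C,\C)$, with its intersection form $\langle\ ,\ \rangle$.

\begin{lem}\label{nu}
There is a class $\nu\in H^1(\Lambda^\circ,j_*L)$ such that $\langle\nu\cup\nu\rangle=0$ in $H^2(\Lambda^\circ,\C)$, and whose restriction to the local fundamental group at some node is nonzero. The two meridians at this node act on $L$ by the same nontrivial transvection.
\end{lem}
\begin{prf}
The exceptional curves cut seven distinct points $P_i$ on each smooth member $C$. The local system $H_1(C,\{P_i\};\C)$ is an extension of $M=\{a\in\C^7\ |\ \sum a_i=0\}$ by $L$. It gives a linear map $a\mapsto\nu_a$ from $M$ to $H^1(\Lambda\setminus\Delta,L)$.

At a smooth point of $\Delta$, the vanishing cycle $\delta$ is nonzero in $L$. By the Picard-Lefschetz formula, the value of $\nu_a$ on the meridian $\gamma$ lies in $\C\delta=(\gamma-1)L$. So $\nu_a$ is locally trivial there. At a cusp, the local group is the braid group on three strands. Its centre acts on $L$ through $-1$, so the local cohomology vanishes. Thus $\nu_a\in H^1(\Lambda^\circ,j_*L)$.

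At the node attached to $\{i,i'\}$, the two vanishing cycles have the same class $\delta\ne0$. They bound an annulus containing $P_i$, $P_{i'}$ and none of the other five points. So $\gamma_1$ and $\gamma_2$ act in the same way on $L$, while
$$\nu_a(\gamma_1)-\nu_a(\gamma_2)=\pm(a_i+a_{i'})\delta.$$
Hence $\nu_a$ is locally nontrivial if $a_i+a_{i'}\ne0$.

Since $H^2(\Lambda^\circ,\C)=\C$ and $\dim M=6$, the quadratic form $\langle\nu_a\cup\nu_a\rangle$ has an isotropic vector $a\neq0$. For this vector, some $a_i+a_{i'}$ is nonzero.
\end{prf}

Let $\sigma$ be the monodromy of $L\oplus\C$, which underlies a polarizable $\C$-VHS. Define a map of local systems $\iota:L\to\ad_\sigma$ by
$$\iota(v)=\begin{pmatrix}0&v\\ \langle v,\cdot\rangle&0\end{pmatrix},\qquad\text{so that}\qquad[\iota(v),\iota(v')]=\langle v,v'\rangle\begin{pmatrix}-\mathrm{id}_L&0\\0&2\end{pmatrix}.$$
Then $\eta=\iota(\nu)$ satisfies $[\eta,\eta]=0$ in $H^2(\Lambda^\circ,j_*\ad_\sigma)$. As in the previous subsection, $\eta$ extends to a deformation $\tau_2$ over $\C[\epsilon]/\epsilon^3$ which is trivial on the local fundamental group at each point of $\Lambda^\circ$.

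We need a simple normal crossing boundary, and must not blow up the nodes. Let $X\to\Lambda\setminus\Delta$ be the connected Galois cover on which the four branch points of $C$ are ordered, and consider the normalization of $\Lambda$ in $X$. At a node the two meridians act by disjoint transpositions, so the cover is locally $(z_1,z_2)\mapsto(z_1^2,z_2^2)$. The two boundary branches have different inertia groups, so they lie on different components. We thus obtain $(\Xb,D)$ by blowing up over the cusps only. Every meridian of $\Xb$ maps into the local group at a point of $\Lambda^\circ$. Hence $\tau_2$ restricts to an element of $\Def^{\Xb}(\C[\epsilon]/\epsilon^3)$.

\begin{lem}
No element $\tau$ of $\Def^{\Xb}(A)$, where $A=\C[\epsilon]/\epsilon^4$, has first order class $\eta$.
\end{lem}
\begin{prf}
Let $\gamma_1,\gamma_2$ be the meridians at a crossing above the node of Lemma \ref{nu}. They generate a subgroup of finite index of the local group at the node, so $\nu$ is nonzero on this subgroup. Choose a basis $e_1,e_2$ of $L$ and $e_3$ of $\C$ with $\sigma(\gamma_1)=\sigma(\gamma_2)=1+e_2\otimes e_1^*$.

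By $(*)$, after conjugation we have $\tau(\gamma_1)=\sigma(\gamma_1)$ and $\tau(\gamma_2)=1+c\,v\otimes\ell$. Here $c$ is a unit, and
$$v=e_2+pe_1+re_3,\qquad\ell=e_1^*+qe_2^*+se_3^*,\qquad p,q,r,s\in\epsilon A,$$
with $\ell(v)=p+q+rs=0$. The commutation of $\tau(\gamma_1)$ and $\tau(\gamma_2)$ reads $p\,e_2\otimes\ell=q\,v\otimes e_1^*$. This gives $p=q$ and $ps=0$, and therefore $rs^2=0$.

The two off-diagonal blocks of the first order cocycle of $\tau$ both represent $\nu$. They vanish on $\gamma_1$. On $\gamma_2$ they are multiples of $r$ and of $s$ modulo $\epsilon^2$. So $r$ and $s$ both have order exactly one, and $rs^2\neq0$ in $A$, a contradiction.
\end{prf}

At the vertex of a quadratic cone, a tangent vector which extends to order two lies on the cone, so it extends to all orders. The lemma therefore proves (3), and Theorem \ref{one} follows.

\section{Proof of Theorem \ref{ss}}

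The proof of Theorem \ref{main} (1) uses Hodge theory only through Proposition \ref{facts} and the existence of the cocharacter $w$. In particular, it never uses that the $\gamma_{i,s}$ have finite order. The bigrading first appears in subsection \ref{vmhs}, after that proof is complete.

For $\Xb$ projective, we may therefore replace MHS by mixed twistor structures \cite{Si2}. Take for $\cV(\tilde X)$ the category of admissible graded polarizable variations of mixed twistor structure which are tame and purely imaginary, as in \cite[\S4]{BBT}. The underlying local system is the fibre at $\lambda=1$. The weight filtration on this fibre has a functorial splitting compatible with tensor products \cite[Lemma 4.15]{BBT}, which gives $w$. The four parts of Proposition \ref{facts} hold in this category by the work of Sabbah and Mochizuki, as follows.

For the categorical assertions in (a), see \cite[Chapter 9]{Mo2}. Pure objects correspond to tame purely imaginary harmonic bundles, and their local systems are exactly the semisimple ones \cite{Mo1}.

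The fixed part, (b) and (c) come from the six operations on algebraic mixed twistor $D$-modules \cite[Chapter 14]{Mo2}. In the tame purely imaginary case, these lift the operations on constructible complexes \cite[\S4]{BBT}. Purity of intersection cohomology is the direct image theorem of \cite{Sab,Mo1}. To deduce (b) by adjunction, one needs the vanishing of $\mathrm{Ext}^2$ for mixed twistor structures. It holds because $\mathrm{Ext}^1(\C(0),H)=H^1(\mathbb P^1,W_0H)$ is right exact in $H$.

In (d), $\psi$ is the limit mixed twistor structure, summed over the eigenvalues of the local monodromy. See \cite{Mo1} for the pure case, including the assertions on monodromy filtrations, and \cite[Chapters 8 and 9]{Mo2} for the admissible case. It is formed from the graded pieces of the canonical prolongation, which commutes with tensor products. At $\lambda=1$ this prolongation is the Deligne-Manin extension, so the fibre of $\psi$ is the space of multivalued flat sections.

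With this choice of $\cV$, every semisimple $\sigma$ extends to a homomorphism $S\to G$. The manifolds $Y$ of subsection \ref{normal} can be taken projective. Theorem \ref{quad} and Propositions \ref{prod} and \ref{Q} then hold with the same proofs, and Theorem \ref{ss} follows.

We leave three questions open. We have not proved Theorem \ref{main} (2) without quasi-unipotence, nor Theorem \ref{ss} for non algebraic $X$. Nor do we know whether the degrees of the equations of the cones $T_{\Xb}$ admit a universal bound.

\end{document}
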